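\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}

\title{Existence of Gibbs processes with stable interactions:\\
the critical dimension is three}
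\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine in which dimensions the stability of a pair potential suffices for
the existence of a Gibbs process when no invariance is available. On measurable
spaces with at most cubic volume growth, every stable and lower regular pair
potential satisfies Ruelle's bound on the correlation functions, at every
activity, and it admits a Gibbs process if its tail is integrable. In particular,
superstability can be deleted from Ruelle's bound in $\R^d$ for $d\le 3$. The
exponent three is optimal. For every $d>3$ there is a bounded, stable potential
of finite range, on a space with growth exponent $d$, that has no Gibbs process
at all. In $\R^d$, $d\ge4$, Ruelle's bound fails even for a translation invariant
stable potential of finite range. The passage to infinite volume rests on an
existence theorem for general Papangelou intensities which extends that of Betsch
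to arbitrary measurable spaces, under weaker hypotheses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a measurable space $(\X,\mathcal X)$ together with measurable sets
$B_1\subset B_2\subset\dots$ whose union is $\X$. Measurable subsets of some
$B_\ell$ are called \emph{bounded}, and $\lambda$ is a measure that is finite on
bounded sets. We write $\NN$ for the space of measures that take values in $\N_0$
on bounded sets, with the $\sigma$-field generated by the evaluations,
$\mathbf 0$ for the zero measure, and $\mu_B$ for the restriction of $\mu$ to $B$.
Let $\kappa:\X\times\NN\to[0,\infty)$ be measurable and obey the cocycle relation
$\kappa(x,\mu)\kappa(y,\mu+\delta_x)=\kappa(y,\mu)\kappa(x,\mu+\delta_y)$. A random
element $\eta$ of $\NN$ is a \emph{Gibbs process} with \emph{Papangelou intensity}
(PI) $\kappa$ if it solves the GNZ equations
\begin{equation}\label{eq:GNZ}
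 \E\int f(x,\eta)\,\dd\eta(x)=\E\int f(x,\eta+\delta_x)\,\kappa(x,\eta)\,\dd\lambda(x)
\end{equation}
for all measurable $f\ge0$. For bounded $\Lambda$, let $\xi_\Lambda$ denote the
finite Gibbs process with PI $\kappa(x,\mu)\one_\Lambda(x)$, whenever it exists.

In this framework \citet[Theorem 8.1]{B22} constructs a Gibbs process as a local
limit of the $\xi_{B_n}$. He assumes that $\X$ is a substandard Borel space, that
$\kappa(x,\mu)$ grows at most exponentially in $\mu(\X)$, that the Janossy
densities of the $\xi_{B_n}$ obey a product bound uniformly in $n$, and that
$\kappa$ is approximated in $L^1$ by its local versions. The product bound is the
crux, because it concerns the processes and not the interaction. For a pair
potential $v$ it is supplied by \emph{Ruelle's bound}
\begin{equation}\label{eq:ruelle}
 \rho_\Lambda(x_1,\dots,x_m)\le \Xi^m\qquad\text{for all bounded }\Lambda\text{ and all }m
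\end{equation}
on the correlation functions of $\xi_\Lambda$, and a bound of this type is a
hypothesis in \citet[Theorem 8.9]{B22}. The natural assumption on $v$ itself is
\emph{stability}, which says that the energy is bounded below by a multiple of
the number of points. One would like to know whether stability, together with the
usual decay conditions, implies \eqref{eq:ruelle} and the existence of a Gibbs
process.

We show that the answer depends on the volume growth of the space, and we find the
threshold. In Section \ref{sec:abstract} we first strengthen the abstract result.
Theorem \ref{thm:abstract} holds on every measurable space, replaces the bounds on
$\kappa$ and on the Janossy densities by uniform integrability, and requires the
local approximation only in measure. The main result is Theorem \ref{thm:main} in
Section \ref{sec:three}. If the volume of balls grows at most like $r^d$ with
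$d\le3$, then stability and lower regularity imply \eqref{eq:ruelle} at every
activity, and a Gibbs process exists as soon as the tail of $v$ is integrable.
Neither superstability nor any invariance is needed. In Section \ref{sec:four} we
prove that both conclusions fail for every $d>3$, in particular in $\R^4$. The
number three comes from the following count. If $r^d$ points are spread over $r$
concentric shells, then thinning them out gradually, at rate $1/r$ per shell,
costs an energy of order $r\cdot(r^{d-1})^2\cdot r^{-2}=r^{2d-3}$. The entropy
available to pay for this is of order $r^d$.

The bound \eqref{eq:ruelle} at arbitrary activity is due to \citet{R70}, for
superstable and lower regular potentials in $\R^d$. Later proofs and existence
results, such as those of \citet{Re98}, \citet{PR07}, \citet{KPR12} and
\citet{CDKP18}, assume superstability or stronger forms of it. The recent
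estimates of \citet{PV26} for unbounded spins on arbitrary graphs assume
super-Gaussian single-site tails, which play the same role. Without superstability
the bound is known for non-negative potentials, see \citet{J19} for general state
spaces, at small activity, see \citet{R69} and \citet{PZ22}, and for certain
charge symmetric systems, see \citet{FP78}. The closest existence theorem is that
of \citet{DV20}. Building on \citet{GZ93}, they treat stable interactions in $\R^d$
in every dimension, including many-body ones. Their entropy method needs
translation invariance of both the interaction and the reference measure, and, as
they point out, it yields only first moments in place of Ruelle's estimates. For
pair potentials and $d\le3$, Theorem \ref{thm:main} removes both restrictions.
Theorem \ref{thm:counter} shows that the invariance cannot be dropped from their
result when $d\ge4$.

Several ingredients of our proofs are borrowed. Induction on the number of points,
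combined with the choice of a largest overcrowded ball, is the scheme of
\citet{R70}. Lemma \ref{lem:thin} is a version, for classical particles, of the IMS
localization formula \citep[see][]{S83}, and random thinning is the classical
counterpart of localization in Fock space \citep[see][]{L11}. Extracting local
limits with the Dunford--Pettis theorem follows \citet{B22}. To our knowledge, the
use of a configuration-dependent thinning in place of superstability, the
resulting threshold, and the counterexamples are new.

\section{An existence result in arbitrary measurable spaces}\label{sec:abstract}

A function $F$ on $\NN$ is \emph{$B$-local} if $F(\mu)=F(\mu_B)$ for all $\mu$, and
\emph{local} if this holds for some bounded $B$. The same words apply to events.
Point processes $\xi_n$ \emph{converge locally} to $\eta$ if
$\E F(\xi_n)\to\E F(\eta)$ for all measurable local $F$ that satisfy
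$|F(\mu)|\le C(1+\mu(B))$ for some constant $C$ and some bounded $B$. For a point
process $\zeta$ put
\[
 \err_{\ell,j}(\zeta)=\int_{B_\ell}\E\big[1\wedge|\kappa(x,\zeta)-\kappa(x,\zeta_{B_j})|\big]\,\dd\lambda(x).
\]

\begin{theorem}\label{thm:abstract}
For each $n$, let $\xi_n$ be a point process that satisfies \eqref{eq:GNZ} for all
$f$ vanishing outside $B_n\times\NN$. Assume that, for every $\ell$,
\begin{equation}\label{eq:UI}
 u_\ell(c):=\sup_{n\ge\ell}\int_{B_\ell}\E\big[\kappa(x,\xi_n)\one\{\kappa(x,\xi_n)>c\}\big]\,\dd\lambda(x)
 \longrightarrow0\qquad(c\to\infty).
\end{equation}
Then a subsequence $(\xi_{n_k})$ converges locally to a point process $\eta$. If,
for every $\ell$,
\begin{equation}\label{eq:QL}
 \lim_{j\to\infty}\limsup_{k\to\infty}\err_{\ell,j}(\xi_{n_k})=0
 \qquad\text{and}\qquad\lim_{j\to\infty}\err_{\ell,j}(\eta)=0,
\end{equation}
then $\eta$ is a Gibbs process with PI $\kappa$.
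\end{theorem}

\begin{proof}
\emph{Step 1: uniform integrability.} Fix $\ell$, put $B=B_\ell$, and let
$n\ge\ell$. By \eqref{eq:GNZ},
\[
 \E\big[\xi_n(B)\one\{\xi_n(B)>m\}\big]\le u_\ell(c)+c\,\lambda(B)\,\PP(\xi_n(B)\ge m),\qquad m\in\N_0.
\]
The case $m=0$ bounds the means, and then Markov's inequality shows that the
variables $\xi_n(B)$ are uniformly integrable.

Let $\Pi_\ell$ be the law of a Poisson process with intensity measure $\lambda_B$.
Let $g_m(t)$ be the supremum of $\PP(\xi_n\in A)$ over $n\ge\ell$ and all $B$-local
events $A\subset\{\mu(B)=m\}$ with $\Pi_\ell(A)\le t$. We have $g_0(t)=0$ for
$t<\ee^{-\lambda(B)}$. For $m\ge1$ and such an $A$, put
$A^x=\{\mu:\mu+\delta_x\in A\}$. The Mecke equation, which is \eqref{eq:GNZ} for
the Poisson process \citep[Theorem 4.1]{LP17}, gives
$\int_B\Pi_\ell(A^x)\,\dd\lambda(x)=m\Pi_\ell(A)\le mt$. Hence
$\Pi_\ell(A^x)\le\sqrt t$ for all $x\in B$ outside a set of measure at most
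$m\sqrt t$, and
\[
 m\,\PP(\xi_n\in A)=\int_B\E\big[\kappa(x,\xi_n)\one\{\xi_n\in A^x\}\big]\dd\lambda(x)
 \le u_\ell(c)+c\big(m\sqrt t+\lambda(B)g_{m-1}(\sqrt t)\big).
\]
By induction, $g_m(t)\to0$ as $t\to0$ for each $m$. Since the $\xi_n(B)$ are tight,
the laws of $(\xi_n)_B$, $n\ge\ell$, have uniformly integrable densities with
respect to $\Pi_\ell$.

\emph{Step 2: the limit process.} Uniformly integrable families are weakly
sequentially precompact in $L^1$ of any finite measure
\citep[Section 4.7]{Bo07}. A diagonal argument gives a subsequence and probability
densities $f_\ell$ such that $\E F((\xi_{n_k})_{B_\ell})\to\int Ff_\ell\,\dd\Pi_\ell$
for all $\ell$ and all bounded measurable $F$. Let $\Pi'_j$ be the Poisson law on
$B_j\setminus B_{j-1}$, where $B_0=\varnothing$. The measures
\[
 f_\ell(\mu_1+\dots+\mu_\ell)\,\Pi_1'(\dd\mu_1)\cdots\Pi'_\ell(\dd\mu_\ell)
\]
on $\NN^\ell$ are consistent. The $\ell$-th one arises from its predecessor through
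a probability kernel, namely $f_\ell(\mu_1+\dots+\mu_\ell)\Pi'_\ell(\dd\mu_\ell)$
divided by its total mass (take $\Pi'_\ell$ if that mass is $0$ or $\infty$). The
Ionescu Tulcea theorem extends any sequence of probability kernels between
arbitrary measurable spaces to a law on the infinite product
\citep[Theorem 6.17]{K02}. It yields a random sequence $(\eta_j)$ with the above
marginals. Put $\eta=\sum_j(\eta_j)_{B_j\setminus B_{j-1}}$. Then
$\E F(\xi_{n_k})\to\E F(\eta)$ for bounded local $F$, and the uniform integrability
of the counts upgrades this to local convergence.

\emph{Step 3: the GNZ equations.} Let $D\subset B_\ell$ be measurable, $A$ a local
event, and $c\ge1$. For $n_k\ge\ell$, \eqref{eq:GNZ} and \eqref{eq:UI} give
\[
 \Big|\E[\xi_{n_k}(D)\one_A(\xi_{n_k})]-\E\int_D\one_A(\xi_{n_k}+\delta_x)
 \big(c\wedge\kappa(x,(\xi_{n_k})_{B_j})\big)\dd\lambda(x)\Big|
 \le u_\ell(c)+c\,\err_{\ell,j}(\xi_{n_k}).
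\]
Local convergence applies to both expectations. Let $k\to\infty$, then
$j\to\infty$ using \eqref{eq:QL}, and finally $c\to\infty$. This proves
\eqref{eq:GNZ} for $\eta$ and $f=\one_{D\times A}$. The sets $D\times A$ form a
$\pi$-system that generates the product $\sigma$-field, and both sides of
\eqref{eq:GNZ} define measures that are finite on each $B_\ell\times\NN$. So these
measures coincide.
\end{proof}

\begin{remark}
Theorem \ref{thm:abstract} contains Theorem 8.1 of \citet{B22}. There one has
$\kappa(x,\mu)\le\tilde\vartheta(x)c^{\mu(\X)}$ with $\tilde\vartheta$ locally
integrable, and the Janossy bound controls all exponential moments of $\xi_n(B_j)$.
So $\kappa(x,(\xi_n)_{B_j})$ is locally uniformly integrable for each fixed $j$.
The $L^1$ approximation assumed there then gives \eqref{eq:UI} and \eqref{eq:QL}
along the subsequence, with $B_\ell$ replaced by any member $B^*$ of an exhausting
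sequence of bounded sets. The remainder $B_\ell\setminus B^*$ is negligible as
$B^*\uparrow\X$, because
$\int_{B_\ell\setminus B^*}\E\kappa(x,\xi_n)\,\dd\lambda(x)=\E\xi_n(B_\ell\setminus B^*)$
tends to zero uniformly in $n\ge\ell$ by the Janossy bound.
\end{remark}

\section{Stable interactions up to dimension three}\label{sec:three}

The only geometry we use is a coarse one.

\begin{definition}\label{def:growth}
The space has \emph{growth exponent} $d>0$ if it is partitioned into measurable
\emph{cells} $\Delta_i$, indexed by a countable metric space $(V,\dist)$, such that
the bounded sets are the measurable sets meeting finitely many cells and, for some
constants $z$ and $C_0$,
\[
 \lambda(\Delta_i)\le z,\qquad \#\{j\in V:\dist(i,j)\le r\}\le C_0r^d\qquad(i\in V,\ r\ge1).
\]
In expressions such as $\dist(x,y)$, a point of $\X$ stands for the index of its cell.
\end{definition}

The main example is $\R^d\times\mathbb Y$, with an arbitrary measurable mark space
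$\mathbb Y$, the cells $(i+[0,1)^d)\times\mathbb Y$ for $i\in\Z^d$, and any
$\lambda$ that is uniformly bounded on these cells. An upper bound on the growth is
all that is required, so the exponent is not unique.

Let $v:\X^2\to(-\infty,\infty]$ be measurable and symmetric, with negative part
$v^-$. It is \emph{stable} if, for some $c_s\ge0$,
\begin{equation}\label{eq:stable}
 H(x_1,\dots,x_m):=\sum_{k<l}v(x_k,x_l)\ge-c_s m\qquad(m\in\N,\ x_1,\dots,x_m\in\X).
\end{equation}
It is \emph{lower regular} if there is a non-increasing
$\Psi:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{eq:lr}
 v^-(x,y)\le\Psi(\dist(x,y))\qquad\text{and}\qquad\int_1^\infty\Psi(t)\,t^{d-1}\,\dd t<\infty.
\end{equation}
The integral condition is equivalent to $\sum_{k\ge0}2^{dk}\Psi(2^k)<\infty$. We
allow an additional many-body factor $\kappa^0:\X\times\NN\to[0,1]$, measurable and
satisfying the cocycle relation, and consider the PI
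\begin{equation}\label{eq:kappa}
 \kappa(x,\mu)=\kappa^0(x,\mu)\,\exp\Big(-\int v(x,y)\,\dd\mu(y)\Big)\,
 \one\Big\{\int v^-(x,y)\,\dd\mu(y)<\infty\Big\}.
\end{equation}
The pure pair interaction is the case $\kappa^0\equiv1$. The activity is part of
$\lambda$ and the inverse temperature is part of $v$.

\begin{theorem}\label{thm:main}
Let $\X$ have growth exponent $d\le3$, let $v$ be stable and lower regular, and let
$\kappa$ be given by \eqref{eq:kappa}.
\begin{itemize}
\item[(i)] Ruelle's bound \eqref{eq:ruelle} holds with a constant $\Xi$ that depends
only on $d,z,C_0,c_s$ and $\Psi$.
\item[(ii)] Suppose in addition that, for $\lambda$-a.e.\ $x$, we have
$\int|\ee^{-v(x,y)}-1|\,\dd\lambda(y)<\infty$ and $\kappa^0(x,\cdot)$ is local. Then
a subsequence of $(\xi_{B_n})$ converges locally to a Gibbs process with PI
$\kappa$. Its $m$-th factorial moment measure is at most $\Xi^m\lambda^m$ for all $m$.
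\end{itemize}
\end{theorem}

The integral condition in (ii) cannot be omitted: for $v\equiv\infty$,
$\kappa^0\equiv1$ and $\lambda(\X)=\infty$, the equations \eqref{eq:GNZ} have no
solution.

\begin{example}
On $\R^3\times\{-1,1\}$ take $v((x,s),(y,t))=st\,\varphi(x-y)$, where $\varphi$ is
real, continuous and positive definite, and $|\varphi(x)|\le C(1+|x|)^{-3-\varepsilon}$.
This potential is stable with $c_s=\varphi(0)/2$. It is not superstable, since a
neutral cluster of $m$ coinciding points has energy $-m\varphi(0)/2$. Theorem
\ref{thm:main} applies to any two bounded, position-dependent activities of the two
species.
\end{example}

\subsection{Two lemmata for the proof of Theorem \ref{thm:main}}

A \emph{configuration} is a finite labelled family of points of $\X$, repetitions
being allowed. We write $\zeta'\subset\zeta$ for a subfamily, $|\zeta|$ for the
number of points, and $\zeta(B)$ for the number of points in $B$. For
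$f:\X\to[0,1]$ put
\[
 \mathcal E_\zeta(f)=\sum_{x\in\zeta}\sum_{y\in\zeta}\Psi(\dist(x,y))\,(f(x)-f(y))^2 .
\]
The first lemma bounds the cost of emptying a region by stability alone.

\begin{lemma}\label{lem:thin}
Let $H(\zeta)<\infty$ and $f:\X\to[0,1]$. There is $\zeta'\subset\zeta$ that
contains every point of $\zeta$ with $f=0$ and none with $f=1$, and satisfies
\[
 H(\zeta')\le H(\zeta)+c_s\,\zeta(\{f>0\})+\mathcal E_\zeta(f).
\]
\end{lemma}

\begin{proof}
Form a random $\zeta'\subset\zeta$ by keeping each point $x$ independently with
probability $\cos(\pi f(x)/2)$. Form $\zeta''$ in the same way with probability
$\sin(\pi f(x)/2)$. All pair energies in $\zeta$ are finite, and
$0\le1-\cos(\pi t/2)\le2t^2$. Summing over unordered pairs, we get
\[
 H(\zeta)-\E H(\zeta')-\E H(\zeta'')
 =\sum_{\{x,y\}\subset\zeta}v(x,y)\Big(1-\cos\frac{\pi(f(x)-f(y))}2\Big)\ge-\mathcal E_\zeta(f).
\]
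By stability, $H(\zeta'')\ge-c_s\zeta(\{f>0\})$. So $\E H(\zeta')$ obeys the claimed
bound, and hence so does some realization of $\zeta'$.
\end{proof}

For $o\in V$ write $U_r=\{x:\dist(o,x)\le r\}$. The second lemma finds a cheap
cutoff $f$. It is the only place where $d\le3$ is used.

\begin{lemma}\label{lem:cut}
There are a constant $C_1$ and a function $\varepsilon$ with $\varepsilon(r)\to0$ as
$r\to\infty$, depending only on $d,C_0,\Psi$, with the following property. Let
$o\in V$, $r\ge1$, $\alpha,M,K>0$, and let $\zeta=\sigma+\tau$ be a configuration with
\[
 \sigma(U_{4r})\le\alpha r^d,\qquad\tau(\Delta_i)\le M\ \ (i\in V),\qquad
 \zeta(U_s)\le Ks^d\ \ (s=2r,4r,8r,\dots).
\]
Then there is $f:\X\to[0,1]$, equal to $1$ on $U_r$ and to $0$ outside $U_{2r}$,
such that
\[
 \mathcal E_\zeta(f)\le\big(C_1\alpha^2+K(K+M)\,\varepsilon(r)\big)\,r^d.
\]
\end{lemma}

\begin{proof}
Constants $C$ in this proof depend only on $d,C_0,\Psi$. Put $t_x=\dist(o,x)$ and
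$N=\alpha r^d$. Let $\nu$ be the sum of the $\delta_{t_x}$ over the points $x$ of
$\sigma$ in $U_{4r}$, so that $\nu(\R)\le N$. Let
\[
 G=\{t\in[r,2r]:\nu([t-s,t+s])\le12Ns/r\text{ for all }s>0\}.
\]
The Hardy--Littlewood maximal inequality, with the Vitali constant $3$, shows that
$[r,2r]\setminus G$ has Lebesgue measure at most $3N/(6N/r)=r/2$. Thus $|G|\ge r/2$.
Define $f(x)=|G\cap[t_x,\infty)|/|G|$. This function has the required boundary
values, and
\[
 |f(x)-f(y)|\le1\wedge\frac{2|t_x-t_y|}r\le1\wedge\frac{2\dist(x,y)}r .
\]
We split $\mathcal E_\zeta(f)$ into three parts.

\emph{Pairs with a point outside $U_{4r}$.} Such a pair contributes only if the
other point lies in $U_{2r}$. Points of $U_{2^{k+1}r}\setminus U_{2^kr}$, $k\ge2$,
are at distance at least $2^{k-1}r$ from $U_{2r}$. The contribution is at most
\[
 2K(2r)^d\sum_{k\ge2}K(2^{k+1}r)^d\,\Psi(2^{k-1}r)\le CK^2r^d\int_r^\infty\Psi(t)t^{d-1}\,\dd t .
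\]

\emph{Pairs in $U_{4r}$ with a point of $\tau$.} We sum over the cell of that point
in dyadic shells around the other point. This gives at most
\[
 2K(4r)^dMC_0\Big(\frac{4\Psi(0)}{r^2}+\sum_{k\ge0}2^{d(k+1)}\Psi(2^k)\Big(1\wedge\frac{4^{k+2}}{r^2}\Big)\Big),
\]
and the bracket tends to zero as $r\to\infty$ by dominated convergence. The first
two parts together are therefore at most $K(K+M)\varepsilon(r)r^d$.

\emph{Pairs of points of $\sigma$ in $U_{4r}$.} For $t_x<t_y$ we have
$\Psi(\dist(x,y))\le\Psi(t_y-t_x)$ and
\[
 (f(x)-f(y))^2\le\frac{2(t_y-t_x)}r\cdot\frac1{|G|}\int_G\one\{t_x\le t\le t_y\}\,\dd t .
\]
So these pairs contribute at most
\[
 \frac4r\,\sup_{t\in G}\sum_{x,y:\ t_x\le t\le t_y}(t_y-t_x)\,\Psi(t_y-t_x).
\]
For $t\in G$, at most $(12Ns/r)^2$ of the pairs in this sum have $t_y-t_x\le s$.
Grouping the gaps $t_y-t_x\le4r$ dyadically, and using
$2^{3k}\le(4r)^{3-d}2^{dk}$ for $2^k\le4r$, we obtain the bound
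\[
 \frac{CN^2}{r^3}\Big(\Psi(0)+\sum_{k\ge0:\,2^k\le4r}2^{3k}\Psi(2^k)\Big)
 \le\frac{CN^2}{r^3}\,r^{3-d}=C\alpha^2r^d.\qedhere
\]
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}

For a configuration $\zeta=(x_1,\dots,x_m)$ put
$W(\zeta)=\prod_{k=1}^m\kappa(x_k,\delta_{x_1}+\dots+\delta_{x_{k-1}})$. By the cocycle
relation this is symmetric. It equals $\ee^{-H(\zeta)}$ times the same product for
$\kappa^0$, which does not decrease when a point is deleted. Hence
\begin{equation}\label{eq:W}
 W(\zeta)\le\ee^{H(\zeta')-H(\zeta)}\,W(\zeta')\qquad\text{if }\zeta'\subset\zeta\text{ and }H(\zeta)<\infty,
\end{equation}
while $W(\zeta)=0$ if $H(\zeta)=\infty$. For symmetric $F\ge0$ write
$\int F(\omega)\,\dd_\Lambda\omega=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}F\,\dd\lambda^n$.
The binomial theorem gives
\begin{equation}\label{eq:conv}
 \int\sum_{\omega'\subset\omega}F_1(\omega-\omega')F_2(\omega')\,\dd_\Lambda\omega
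 =\int F_1\,\dd_\Lambda\omega\int F_2\,\dd_\Lambda\omega .
\end{equation}
For bounded $\Lambda$, stability gives $1\le Z:=\int W\,\dd_\Lambda\omega<\infty$. The
process $\xi_\Lambda$ has law $Z^{-1}W(\omega)\,\dd_\Lambda\omega$, and its
correlation function at a configuration $\chi$ in $\Lambda$ is
\[
 \rho_\Lambda(\chi)=\frac1Z\int W(\chi+\omega)\,\dd_\Lambda\omega,
\]
see \citet[Lemmata 3.2 and 4.4]{B22}. We use this formula for all configurations $\chi$.

\medskip\noindent\emph{Choice of constants.} Put
\[
 a=2^{d+3}(c_s+1),\qquad K=2^{d+2}C_0(z\ee^a+1).
\]
Next choose $L\ge a$ with $16^dC_1K/L^2\le1/8$, and then $M\in\N$ with
$\sum_{n>M}(z\ee^L)^n/n!\le1$. Finally choose $r_0\ge1$ so large that, with
$\mathcal R=\{r_0,2r_0,4r_0,\dots\}$,
\[
 (K+M)\,\varepsilon(r)\le\tfrac18\quad(r\in\mathcal R)\qquad\text{and}\qquad
 \sum_{r\in\mathcal R}\ee^{-3Kr^d/8}\le1 .
\]
Set
\[
 C_2=Kr_0^d\,\Psi(0)+\sum_{r\in\mathcal R}K(2r)^d\Psi(r)<\infty,\qquad\Xi=\ee^{C_2}+\ee^L .
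\]

\medskip\noindent\emph{Proof of (i).} We show $\rho_\Lambda(\chi)\le\Xi^{|\chi|}$ by
induction on $m=|\chi|$. The case $m=0$ is trivial. Let $m\ge1$, pick a point $x_1$
of $\chi$, and let $o$ be the index of its cell. Put $g(n)=an$ for $n\le M$ and
$g(n)=Ln$ for $n>M$, and define
\[
 \Gamma_r(\omega)=\sum_{i:\,\dist(o,i)\le r}g(\omega(\Delta_i)),\qquad
 S_r(\omega)=L\,\chi(U_r)+\Gamma_r(\omega).
\]
With $\zeta=\chi+\omega$ we have $S_r\ge a\,\zeta(U_r)$. By the choice of $M$ and $K$,
\begin{equation}\label{eq:entropy}
 \int\ee^{\Gamma_r(\omega)}\,\dd_{\Lambda\cap U_{2r}}\omega
 \le\big(\ee^{z\ee^a}+1\big)^{C_0(2r)^d}\le\ee^{Kr^d/4}.
\end{equation}
Let $E_0$ be the set of $\omega$ with $S_s\le Ks^d$ for all $s\in\mathcal R$. For
$r\in\mathcal R$, let $E_r$ be the set of $\omega$ for which $r$ is the largest
$s\in\mathcal R$ with $S_s>Ks^d$. Configurations are finite, so these sets form a
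partition.

On $E_0$ we have $\sum_{y\in\zeta}\Psi(\dist(x_1,y))\le C_2$, and therefore
$W(\zeta)\le\ee^{C_2}W(\zeta-x_1)$. By the induction hypothesis, $E_0$ contributes at
most $\ee^{C_2}\Xi^{m-1}$ to $\rho_\Lambda(\chi)$.

Now let $\omega\in E_r$ with $H(\zeta)<\infty$. Let $\tau$ consist of the points of
$\omega$ in cells with $\omega(\Delta_i)\le M$, and put $\sigma=\zeta-\tau$. Since
$S_s\le Ks^d$ for $s=2r,4r,\dots$, Lemma \ref{lem:cut} applies with $\alpha=4^dK/L$.
It provides $f$ with $\mathcal E_\zeta(f)\le Kr^d/4$. We also have
$(c_s+1)\zeta(U_{2r})\le Kr^d/8$. By Lemma \ref{lem:thin} and \eqref{eq:W}, there are
$\chi'\subset\chi$ and $\omega'\subset\omega$, which lie in $U_{2r}$ and together
contain all points of $\zeta$ in $U_r$, such that
\[
 W(\chi+\omega)\le\ee^{3Kr^d/8}\,2^{-\chi(U_{2r})}\,W\big((\chi-\chi')+(\omega-\omega')\big).
\]
As $\Gamma_r(\omega')=\Gamma_r(\omega)$, the inequality $S_r>Kr^d$ reads
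$1<\exp(L\chi(U_r)+\Gamma_r(\omega')-Kr^d)$. We multiply the two inequalities and
sum over the possible choices. For every $\omega$, this gives
\[
 \one_{E_r}(\omega)\,W(\chi+\omega)\le\ee^{-5Kr^d/8+L\chi(U_r)}\,2^{-\chi(U_{2r})}
 \sum_{\chi'}\sum_{\omega'}W\big((\chi-\chi')+(\omega-\omega')\big)\,\ee^{\Gamma_r(\omega')} .
\]
Here $\omega'$ runs over all subfamilies of $\omega$ in $U_{2r}$, and $\chi'$ over
the subfamilies of $\chi$ in $U_{2r}$ that contain all its points in $U_r$. There
are at most $2^{\chi(U_{2r})}$ such $\chi'$, and each has $|\chi'|\ge\chi(U_r)\ge1$.
Integrating, and using \eqref{eq:conv}, \eqref{eq:entropy} and the induction
hypothesis, we find
\[
 \frac1Z\int_{E_r}W(\chi+\omega)\,\dd_\Lambda\omega
 \le\ee^{-3Kr^d/8}\,\ee^{L\chi(U_r)}\,\Xi^{m-\chi(U_r)}\le\ee^{-3Kr^d/8}\,\ee^L\,\Xi^{m-1},
\]
because $\Xi\ge\ee^L$. Summation over $r$ yields
$\rho_\Lambda(\chi)\le(\ee^{C_2}+\ee^L)\,\Xi^{m-1}=\Xi^m$.

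\medskip\noindent\emph{Proof of (ii).} We apply Theorem \ref{thm:abstract} to
$\xi_n=\xi_{B_n}$. The function $\phi_x=\ee^{2v^-(x,\cdot)}-1$ satisfies
$\sup_x\int\phi_x\,\dd\lambda<\infty$, by \eqref{eq:lr} and the growth condition.
Expanding the product and using (i), we get
\begin{equation}\label{eq:L2}
 \E\,\kappa(x,\xi_n)^2\le\E\prod_{y\in\xi_n}(1+\phi_x(y))\le\exp\Big(\Xi\int\phi_x\,\dd\lambda\Big),
\end{equation}
which is bounded in $x$ and $n$. This gives \eqref{eq:UI}, and hence a local limit
$\eta$ along a subsequence. The bounds on the factorial moment measures pass to
$\eta$, as one sees by truncating the local functions that define these measures.

Fix $x$ as in (ii), and let $j$ be so large that $\kappa^0(x,\cdot)$ is $B_j$-local.
Let $\zeta$ be $\eta$ or one of the $\xi_n$, and put
$T_j=\int_{\X\setminus B_j}1\wedge|v(x,y)|\,\dd\zeta(y)$. Then
\[
 \E T_j\le\Xi\int_{\X\setminus B_j}1\wedge|v(x,y)|\,\dd\lambda(y)\longrightarrow0\qquad(j\to\infty).
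\]
If $T_j<1$, then $\zeta$ gives no mass to $\{y\notin B_j:|v(x,y)|\ge1\}$, so that
$|\kappa(x,\zeta)-\kappa(x,\zeta_{B_j})|\le\kappa(x,\zeta)(\ee^{T_j}-1)\le2\kappa(x,\zeta)T_j$.
Thus, for every $c\ge1$,
\[
 \E\big[1\wedge|\kappa(x,\zeta)-\kappa(x,\zeta_{B_j})|\big]\le\PP(\kappa(x,\zeta)>c)+2c\,\E T_j .
\]
The probability tends to zero as $c\to\infty$, uniformly in $\zeta$, by
\eqref{eq:L2} and the finiteness of $\kappa(x,\eta)$. So the left-hand side tends to
zero as $j\to\infty$, uniformly in $\zeta$. Dominated convergence in $x$ gives
\eqref{eq:QL}. \qed

\section{Non-existence above dimension three}\label{sec:four}

Throughout this section $\kappa^0\equiv1$, and $\mathcal L^d$ denotes Lebesgue
measure. All potentials below are bounded from below and have finite range. They
therefore satisfy \eqref{eq:lr} and the integral condition in Theorem
\ref{thm:main}(ii).

\begin{theorem}\label{thm:counter}
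\begin{itemize}
\item[(i)] For every real $d>3$ there are a space with growth exponent $d$ and a
bounded, stable pair potential of finite range on it for which no Gibbs process
exists.
\item[(ii)] For every integer $d\ge4$ there is a bounded, stable pair potential of
finite range on $\R^d$ for which no Gibbs process with reference measure
$z\mathcal L^d$ exists when $z$ is large.
\item[(iii)] For every integer $d\ge4$ there are a translation invariant, stable pair
potential of finite range on $\R^d$, a ball $D$, and bounded open sets
$\Lambda_1\subset\Lambda_2\subset\dots$ such that, for $\lambda=z\mathcal L^d$ with
$z$ large,
\[
 \PP\big(\xi_{\Lambda_k}(D)\ge k\big)\ge\tfrac16\qquad(k\in\N).
\]
In particular, Ruelle's bound \eqref{eq:ruelle} fails already for $m=1$. Moreover,
there is no Gibbs process whose reference measure is the restriction of
$z\mathcal L^d$ to $\bigcup_k\Lambda_k$.
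\end{itemize}
\end{theorem}

The examples are built from trees whose many leaves carry a bounded density of
points. Attractive couplings amplify this density on its way to the root.

\subsection{A lattice gas on a tree}

Fix integers $q\ge2$ and $b>q^3$, and a real number $Q$ with
\begin{equation}\label{eq:Q}
 q^2<Q<\sqrt{qb}.
\end{equation}
Put $\gamma_\downarrow=\sqrt{2/(b+Q^2)}$ and $\gamma_\uparrow=Q\gamma_\downarrow$, so
that $\gamma_\uparrow^2+b\gamma_\downarrow^2=2$.

A \emph{block of depth $N$} is the following tree. Start with a $b$-ary tree that
has its leaves at level $0$ and its root at level $N$, and join the root to one more
vertex, the \emph{top}, at level $N+1$. The vertices of levels $1,\dots,N$ are
called \emph{hubs}. Replace each edge between levels $j-1$ and $j$ by a path with
$\ell_j$ edges, a \emph{wire of level $j$}, where $q^j\le\ell_j\le3q^j$. The single
wire of level $N+1$ is the \emph{stem}. Vertices other than the leaves and the top
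are \emph{inner} vertices.

Take blocks $\mathcal T_1,\mathcal T_2,\dots$ of depths $N_1<N_2<\dots$. For
$k\ge2$, identify the top of $\mathcal T_k$ with a leaf of $\mathcal T_{k-1}$. Call
the resulting tree $\mathcal G$, let $\mathcal G_k$ be the union of the first $k$
blocks, and let $o$ be the top of $\mathcal T_1$. For adjacent vertices $u\sim w$,
put $\gamma_{uw}=1$ if $u$ is not a hub. If $u$ is a hub, put
$\gamma_{uw}=\gamma_\uparrow$ when $w$ lies above $u$ and
$\gamma_{uw}=\gamma_\downarrow$ otherwise. Then
\begin{equation}\label{eq:gamma}
 \sum_{w\sim u}\gamma_{uw}^2\le2,\qquad\text{with equality at inner vertices }u .
\end{equation}
Set $J_{uw}=\gamma_{uw}\gamma_{wu}$ and define the pair potential
\begin{equation}\label{eq:A}
 A(w,w)=1,\qquad A(u,w)=-J_{uw}/2\ \text{ if }u\sim w,\qquad A(u,w)=0\ \text{ otherwise}.
\end{equation}
Since $J_{uw}n_un_w\le(\gamma_{uw}^2n_u^2+\gamma_{wu}^2n_w^2)/2$, a configuration
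with $n_w$ points at each $w$ has energy
\begin{equation}\label{eq:Astable}
 \frac12\sum_wn_w(n_w-1)-\frac12\sum_{\text{edges }uw}J_{uw}n_un_w\ge-\frac12\sum_wn_w .
\end{equation}
So $A$ is stable.

Let $(n_w)$ be $\N_0$-valued random variables indexed by $\mathcal G$, or by
$\mathcal G_k$, in which case $n_u=0$ for $u\notin\mathcal G_k$. Put
$s_w=\frac12\sum_{u\sim w}J_{uw}n_u$. We say that the family is \emph{in equilibrium
at activity $z$} if, for each index $w$, the conditional law $p_w$ of $n_w$ given
all other variables satisfies
\begin{equation}\label{eq:equil}
 (j+1)\,p_w(j+1)=z\,\ee^{s_w-j}\,p_w(j),\qquad j\in\N_0 .
\end{equation}
No moments are assumed. Gibbs processes give such families, as follows. Suppose
that $D_w$ are disjoint bounded sets with $\lambda(D_w)=z$, and that points of $D_w$
interact with points of $D_u$ through $A(u,w)$ and with no other points. Then the
counts $n_w=\eta(D_w)$ of any Gibbs process $\eta$ satisfy \eqref{eq:equil}. Indeed,
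this is \eqref{eq:GNZ} for
$f(x,\mu)=\one_{D_w}(x)\one\{\mu(D_w)=j+1\}F(\mu_{\X\setminus D_w})$.

\begin{lemma}\label{lem:block}
There are $z_0\ge1$ and $c>0$, depending only on $q,b,Q$, with the following
property. Consider a family in equilibrium at activity $z\ge z_0$ whose index set
contains a block of depth $N$, and let $u_*$ be the neighbour of the top in that
block. Then $\PP\big(n_{u_*}\ge c\,(Q/q)^N\big)\ge1/3$.
\end{lemma}

\begin{proof}
Constants $C$ in this proof depend only on $q,b,Q$.

\emph{Step 1: one site.} Let $\bar n\ge0$ and
$y=\bar n\wedge(s_w+\log z-\log(1+\bar n))$. For integers $0\le j<y$,
\eqref{eq:equil} gives $p_w(j)\le(j+1)\ee^{j-s_w}/z\le\ee^{j-y}$. Since
$\sum_{j<y}(y-j)\ee^{j-y}\le2$, it follows that
\begin{equation}\label{eq:site}
 \E[n_w\wedge\bar n\mid(n_u)_{u\ne w}]\ge y-2 .
\end{equation}

\emph{Step 2: truncation levels.} Let $h_0\ge2$ be a constant to be fixed later.
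Define $h$ on the block by requiring $\gamma_{wu}h_w=h_0Q^j$ whenever the edge $wu$
belongs to a wire of level $j$. This is consistent at the hubs because
$\gamma_\uparrow=Q\gamma_\downarrow$. For such an edge put
$c_{uw}=J_{uw}h_uh_w=h_0^2Q^{2j}$. At an inner vertex $w$, \eqref{eq:gamma} gives
$\sum_{u\sim w}J_{uw}h_u=2h_w$. Hence, for every function $\phi$ on the block,
\begin{equation}\label{eq:ground}
 h_w\Big(2h_w\phi_w-\sum_{u\sim w}J_{uw}h_u\phi_u\Big)=\sum_{u\sim w}c_{uw}(\phi_w-\phi_u).
\end{equation}
The \emph{height} $t(w)$ of a vertex is its distance to the leaves below it. Let $T$
be the height of the top. Let $\mathsf C_t$ be the sum of the $c_{uw}$ over the
edges between heights $t-1$ and $t$. If these edges have level $j$, we say that $t$
has level $j$, and then $\mathsf C_t=b^{N+1-j}h_0^2Q^{2j}$. Put
\[
 R_t=\sum_{s=1}^t\frac1{\mathsf C_s},\qquad\bar n_w=h_w\Big(1-\frac{R_{t(w)}}{R_T}\Big).
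\]
For $\phi_w=1-R_{t(w)}/R_T$, the right-hand side of \eqref{eq:ground} is the same at
all inner vertices of a given height, and its sum over them is zero. Therefore
$\bar n_w=\frac12\sum_{u\sim w}J_{uw}\bar n_u$ at inner vertices.

\emph{Step 3: a linear inequality.} Put
$e_w=(\bar n_w-\E[n_w\wedge\bar n_w])/h_w\ge0$, and note that $e_w=0$ at the top.
At an inner vertex, $\frac12\sum_{u\sim w}J_{uw}(n_u\wedge\bar n_u)$ is at most $s_w$
and at most $\bar n_w$. For $z\ge1$, \eqref{eq:site} thus yields
\[
 \E[n_w\wedge\bar n_w]\ge\frac12\sum_{u\sim w}J_{uw}\,\E[n_u\wedge\bar n_u]-2-\log(1+h_w).
\]
By \eqref{eq:ground} and Step 2, this means
\begin{equation}\label{eq:lin}
 \sum_{u\sim w}c_{uw}(e_w-e_u)\le h_w\big(4+2\log(1+h_w)\big).
\end{equation}
At a leaf, $\bar n_w=h_w=h_0Q$. With $z_0=(1+h_0Q)\ee^{h_0Q}$ and $z\ge z_0$, we get
$e_w\le2/(h_0Q)$ there from \eqref{eq:site}.

\emph{Step 4: summation.} Let $\bar e_t$ be the average of $e_w$ over the vertices
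of height $t$, and let $F_t$ be the sum of the right-hand side of \eqref{eq:lin} over
these vertices. Then
\[
 \mathsf C_t(\bar e_t-\bar e_{t-1})-\mathsf C_{t+1}(\bar e_{t+1}-\bar e_t)\le F_t,\qquad1\le t<T .
\]
Multiply by $R_t$ and sum by parts. As $\bar e_T=0$ and $\bar e_{T-1}=e_{u_*}$, the
result is
\begin{equation}\label{eq:parts}
 \mathsf C_TR_T\,e_{u_*}\le\bar e_0+\sum_{t=1}^{T-1}R_tF_t .
\end{equation}
If $t$ has level $j$, then, because $qb>Q^2$,
\[
 R_t\le Cb^{-N-1}h_0^{-2}(qb/Q^2)^j,\qquad F_t\le Cb^{N+1-j}h_0Q^j(j+\log h_0).
\]
At most $3q^j$ heights have level $j$. So the right-hand side of \eqref{eq:parts} is
at most
\[
 \frac2{h_0Q}+\frac C{h_0}\sum_{j\ge1}(j+\log h_0)\Big(\frac{q^2}Q\Big)^j .
\]
The series converges by \eqref{eq:Q}, and we fix $h_0$ so large that this bound is
at most $1/2$. Since $\bar n_{u_*}=h_{u_*}/(\mathsf C_TR_T)$, \eqref{eq:parts} now
says that $\E[n_{u_*}\wedge\bar n_{u_*}]\ge\bar n_{u_*}/2$. This implies
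$\PP(n_{u_*}\ge\bar n_{u_*}/4)\ge1/3$. Finally, $h_{u_*}=h_0Q^{N+1}$ and
$\mathsf C_TR_T\le Cq^{N+1}$, so $\bar n_{u_*}/4\ge c\,(Q/q)^N$.
\end{proof}

\begin{prop}\label{prop:tree}
Suppose that each $N_k$ is sufficiently large in terms of $k$ and $\mathcal G_{k-1}$,
and let $z\ge z_0$. Then every family in equilibrium on $\mathcal G_k$ satisfies
$\PP(n_o\ge k)\ge1/6$, and there is no family in equilibrium on $\mathcal G$.
\end{prop}

\begin{proof}
Let $J_0>0$ be a lower bound for the couplings, depending only on $b$ and $Q$. For
$u\sim w$ and $k,k'\in\N$, \eqref{eq:equil} gives
\[
 \PP(n_w<k,\ n_u\ge k')\le k^2\exp(k-J_0k'/2).
\]
We iterate this along a path from $o$, with rapidly increasing thresholds. For all
$k,R\in\N$ we obtain a number $k^*(k,R)$ such that
$\PP(n_o<k,\ n_u\ge k^*(k,R))\le1/6$ whenever $u$ is within distance $R$ of $o$.

The vertex $u_*$ of $\mathcal T_k$ is within distance
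$R=1+\operatorname{diam}\mathcal G_{k-1}$ of $o$, where $\mathcal G_0=\{o\}$. This
distance does not depend on $N_k$. If $c\,(Q/q)^{N_k}\ge k^*(k,R)$, then Lemma
\ref{lem:block} gives $\PP(n_o\ge k)\ge1/3-1/6$, on $\mathcal G_k$ as well as on
$\mathcal G$. On $\mathcal G$ this would hold for every $k$, which is impossible
since $n_o<\infty$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:counter}}

\emph{Part (i).} Choose integers $q$ and $b$ with $q^3<b\le q^d$, and put
$\ell_j=q^j$. Let $\X$ be the vertex set of $\mathcal G$, with single vertices as
cells, the graph metric, $z_0$ times the counting measure, and $v=A$. By
\eqref{eq:Astable} and Proposition \ref{prop:tree}, only the growth remains to be
checked.

The part of a block below a vertex of level $j$ has at most $Cb^j$ vertices. Consider
a ball of radius $r\ge1$, and let $j$ be minimal with $q^j>2r$, so that
$b^j\le Cr^d$. The blocks with $N_k+1<j$ have at most $Cb^j$ vertices in total. The
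ball meets at most two of the remaining blocks, as it would otherwise contain a
whole stem. In each of these it contains at most one endpoint of a wire of level at
least $j$. Being connected, it therefore meets at most $b+1$ such wires and at most
one of the subtrees below level $j-1$. So the ball has at most $C(b^j+r)\le Cr^d$
vertices.

\medskip\noindent\emph{Parts (ii) and (iii).} Take $q=2$, $b=16$ and $Q=5$, which
satisfy \eqref{eq:Q}, and let $N_k\ge N_{k-1}+2$. We construct a map
$p_0:\mathcal G\to\Z^4\subset\Z^d$ that sends adjacent vertices to adjacent lattice
points and has fibres of bounded size.

Place a block of depth $N$ in the cube $[2^{N+1},2^{N+2}]\times[0,2^{N+1}]^3$. For
$0\le j\le N$, its vertices of level $j$ go to the centres of the dyadic subcubes of
side $2^{j+1}$. Their coordinates are odd multiples of $2^j$. For $1\le j\le N$, a
wire of level $j$ runs from a centre to the centre of one of its $16$ subcubes,
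changing the four coordinates one after another by $\pm2^{j-1}$. Thus
$\ell_j=2^{j+1}$. At every point of such a wire, at least three coordinates have
$2$-adic valuation $j$ or $j-1$. Looking at the first two coordinates, we see that a
lattice point lies on wires of at most four levels. For each level it lies on at
most $16$ wires, because the wires stay in the interior of their dyadic cube. The
cubes of different blocks have disjoint interiors.

The stem of $\mathcal T_k$ follows a shortest lattice path from the centre of its
cube to the chosen leaf of $\mathcal T_{k-1}$, or to the origin if $k=1$. Its length
lies between $2^{N_k+1}$ and $3\cdot2^{N_k+1}$. For $k\ge2$ its first coordinate
stays in $[2^{N_{k-1}+1},3\cdot2^{N_k}]$, so each lattice point lies on at most two
stems. This completes the construction, and it leaves us free to choose the $N_k$
as in Proposition \ref{prop:tree}.

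Lemma \ref{lem:encode} provides a stable potential $\varphi(x-y)$ of finite range,
and a locally finite family of disjoint open balls $D_w$ of equal radius, such that
$\varphi(x-y)=A(u,w)$ for $x\in D_u$ and $y\in D_w$. Put
$\Lambda_k=\bigcup_{w\in\mathcal G_k}D_w$, $\Lambda=\bigcup_k\Lambda_k$ and $D=D_o$,
and let $z\mathcal L^d(D)\ge z_0$. The counts of $\xi_{\Lambda_k}$ are in equilibrium
on $\mathcal G_k$. Those of a Gibbs process with reference measure
$z\mathcal L^d_\Lambda$ would be in equilibrium on $\mathcal G$. Proposition
\ref{prop:tree} therefore gives (iii). For (ii), use the potential that equals
$\varphi(x-y)$ on $\Lambda^2$ and $0$ elsewhere. It is bounded and stable, and the
counts of a Gibbs process would again be in equilibrium on $\mathcal G$. \qed

\begin{remark}
One case is not decided here. Let $d\ge4$ and let the potential be stable, of finite
range and translation invariant. With Lebesgue measure on all of $\R^d$, a Gibbs
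process exists by \citet{DV20}. Theorem \ref{thm:counter}(iii) rules out Ruelle's
bound uniformly over all bounded domains, but its domains are irregular. We do not
know whether the bound must hold along cubes, or for at least one Gibbs process on
$\R^d$.
\end{remark}

\appendix
\section{A translation invariant realization of the tree}

We encode the local structure of $\mathcal G$ in small displacements of its
vertices. Hard-core constraints then exclude all configurations that could violate
stability.

\begin{lemma}\label{lem:encode}
Let $p_0:\mathcal G\to\Z^d$ have fibres of bounded size and map adjacent vertices to
points at distance $1$. Then there are an even measurable function
$\varphi:\R^d\to(-\infty,\infty]$ with bounded support, and disjoint open balls $D_w$
of equal radius within distance $1$ of $p_0(w)$, such that $\varphi(x-y)$ is stable
and equals $A(u,w)$ for $x\in D_u$ and $y\in D_w$.
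\end{lemma}

\begin{proof}
\emph{Construction.} Colour the vertices with finitely many colours, so that distinct
vertices with $|p_0(u)-p_0(w)|\le10$ get different colours. The \emph{type} $t(u)$
consists of the colour of $u$ and the list of the pairs (colour of $w$,
$\gamma_{uw}$) for $w\sim u$. There are finitely many types. For types $t$ and $s$,
let $\gamma(t,s)$ be the number listed in $t$ under the colour of $s$, or $0$ if there
is none. By \eqref{eq:gamma},
\begin{equation}\label{eq:types}
 \sum_s\gamma(t,s)^2\le2\quad\text{whenever $s$ runs through types with distinct colours.}
\end{equation}
Choose $a_t\in\R^d$ with $|a_t|\le1/10$ such that $1$ and the first coordinates of
the $a_t$ are linearly independent over $\mathbb Q$. Put $p(w)=p_0(w)+a_{t(w)}$. Let
$\mathcal D$ be the finite symmetric set of all differences $p(w)-p(u)$ of norm at
most $6$, and write $\equiv$ for congruence modulo $\Z^d$.

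If $\delta=p(w)-p(u)\in\mathcal D$ and $u\ne w$, then $t=t(u)$ and $s=t(w)$ have
different colours, and $\delta\equiv a_s-a_t$. So $\delta\ne0$, and $\delta$ determines
$(t,s)$. By the choice of the colouring, $A(u,w)=-\gamma(t,s)\gamma(s,t)/2$. Thus
$A(\delta):=A(u,w)$ is a well-defined even function on $\mathcal D$. It satisfies
$A(0)=1$, and $A(\delta)=0$ for $|\delta|>1.2$.

Choose $0<\epsilon<1/10$ such that all non-zero elements of
$\mathcal D+\mathcal D+\mathcal D$ have norm greater than $6\epsilon$. Put
$\varphi(x)=A(\delta)$ if $|x-\delta|\le2\epsilon$ for some $\delta\in\mathcal D$. For
all other $x$, put $\varphi(x)=\infty$ if $|x|\le5$ and $\varphi(x)=0$ if $|x|>5$. The
open balls $D_w$ of radius $\epsilon$ around the $p(w)$ are disjoint, and
$\varphi(x-y)=A(u,w)$ on $D_u\times D_w$.

\emph{Clumps.} To prove stability, take a configuration of finite energy. For two of
its points with $|x-y|\le5$, there is a unique $\delta(x,y)\in\mathcal D$ within
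$2\epsilon$ of $y-x$. By the choice of $\epsilon$, we have
$\delta(x,y)+\delta(y,x')=\delta(x,x')$ for any three points at mutual distances at
most $5$. In particular, $|x-y|\le2\epsilon$ is an equivalence relation on the
configuration. Call its classes \emph{clumps}, let $n_X$ be the size of the clump
$X$, and identify each clump with one of its points. Call clumps $X$ and $Y$
\emph{adjacent} if $|X-Y|\le5$ and $A(\delta(X,Y))<0$, which forces $|X-Y|\le1.4$. By
additivity of $\delta$, the energy equals
\[
 \frac12\sum_Xn_X(n_X-1)+\sum_{\text{adjacent }\{X,Y\}}A(\delta(X,Y))\,n_Xn_Y .
\]

\emph{Labelling.} Let $\mathcal F$ be a family of at least two clumps at mutual
distances at most $5$. We claim that there are a sign and types $t_X$,
$X\in\mathcal F$, with distinct colours, such that
\begin{equation}\label{eq:label}
 \delta(X,Y)\equiv\pm(a_{t_Y}-a_{t_X})\qquad(X,Y\in\mathcal F).
\end{equation}
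Fix $X$ and write $\delta(X,Y)\equiv a_{s(Y)}-a_{s'(Y)}$ for $Y\ne X$. For distinct
$Y,Y'\ne X$, the difference $\delta(X,Y')-\delta(X,Y)=\delta(Y,Y')$ is a non-zero
element of $\mathcal D$. By linear independence, the pairs $(s(Y),s'(Y))$ and
$(s(Y'),s'(Y'))$ therefore agree in exactly one coordinate. Distinct pairs with this
property all agree in the same coordinate. If $s'$ is constant, take its value as
$t_X$, put $t_Y=s(Y)$, and use the plus sign. If $s$ is constant, exchange the roles
of $s$ and $s'$ and use the minus sign. The colours are distinct because all
$\delta(Y,Y')$ with $Y\ne Y'$ are non-zero elements of $\mathcal D$. This proves the
claim.

For a given sign, the labelling is unique. If $\mathcal F$ contains three clumps
$X,Y,Y'$, then the sign is unique too. Indeed, a labelling with the opposite sign
would have to give $X$ both the type $t_Y$ and the type $t_{Y'}$.

\emph{Stability.} For adjacent $X$ and $Y$, fix a labelling of the family formed by
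$X$, $Y$ and all their neighbours, which has diameter at most $4.2$. Put
$\gamma_{XY}=\gamma(t_X,t_Y)$ and $\gamma_{YX}=\gamma(t_Y,t_X)$. For either sign in
\eqref{eq:label}, we have $A(\delta(X,Y))=-\gamma_{XY}\gamma_{YX}/2$. If $X$ has at
least two neighbours, then by uniqueness all labellings chosen for its edges agree
on $X$ and its neighbours. So \eqref{eq:types} gives $\sum_Y\gamma_{XY}^2\le2$. This
inequality is clear if $X$ has at most one neighbour. As in \eqref{eq:Astable}, the
energy is at least $-\frac12\sum_Xn_X$.
\end{proof}

\end{document}
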